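\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\length}{\operatorname{length}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\apmd}{\operatorname{ap\,md}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\CBB}{\operatorname{CBB}}
\newcommand{\vk}{v_\kappa}
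\newcommand{\dd}{\,d}

\title{A pointwise area criterion for\\ lower curvature bounds on metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Lower curvature bounds on infinitesimally Euclidean length surfaces, with or
without boundary, are characterized by the area asymptotics of small balls at
individual points. No uniformity in the center is needed, but a sequence of
radii does not suffice.
\end{abstract}

\section{Introduction}
On a smooth Riemannian surface, curvature can be read off from the areas of
small balls, one center at a time. Let
\[
 \vk(r)=\pi r^2-\frac{\pi\kappa}{12}r^4+O(r^6)
\]
be the area of an $r$-ball in the model plane of curvature $\kappa$. The
$r$-ball about an interior point of Gaussian curvature $\kappa$ has area
$\vk(r)+o(r^4)$. About a boundary point of geodesic curvature $k$, the area is
$\frac\pi2r^2-\frac k3r^3+o(r^3)$.

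Lytchak and Stadler \cite[Theorem~1.1]{LS} recently found a nonsmooth
counterpart. A length surface $X$ without boundary is locally $\CBB(\kappa)$,
that is, has curvature locally at least $\kappa$ in the sense of Alexandrov,
exactly when it has the Euclidean tangent property (ET) and
\begin{equation}\label{eq:uniform}
 \HH^2(B_r(x))\leq\vk(r)\qquad(x\in K,\ 0<r<r_K)
\end{equation}
for each compact $K\subset X$ and some $r_K>0$. Unlike the smooth criterion,
this asks for a common range of radii for all nearby centers. We show that the
smooth criterion holds as it stands, including at the boundary.

\begin{theorem}\label{thm:main}
Let $\kappa\in\R$ and let $X$ be a length surface, possibly with boundary.
Then $X$ is locally $\CBB(\kappa)$ if and only if it has property
\textup{(ET)} and, as $r\to0$,
\begin{align}
 \HH^2(B_r(x))&\leq\vk(r)+o(r^4)
   &&\text{for each }x\in X\setminus\partial X,\label{eq:interior}\\
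 \HH^2(B_r(x))&\leq\tfrac\pi2r^2+o(r^3)
   &&\text{for each }x\in\partial X.\label{eq:boundary}
\end{align}
The error terms may depend on $x$ in an arbitrary way.
\end{theorem}

Every two-dimensional Alexandrov space is a surface, possibly with boundary
\cite{BGP}, so the theorem characterizes all of them. Moreover,
\eqref{eq:interior} is needed only almost everywhere. The smaller the
exceptional set, the less has to be assumed on it.

\begin{theorem}\label{thm:exceptional}
Let $X$ be a length surface satisfying \textup{(ET)} and \eqref{eq:boundary}.
Let $N,E_1,E_2,\dots$ be subsets of $X\setminus\partial X$ with $\HH^2(N)=0$
and $\HH^{\alpha_i}(E_i)<\infty$, where $0\leq\alpha_i<2$. Suppose that
\begin{align*}
 \HH^2(B_r(x))&\leq\pi r^2+O(r^4)&&\text{for each }x\in N,\\
 \HH^2(B_r(x))&\leq\pi r^2+o(r^{2+\alpha_i})&&\text{for each }x\in E_i,
\end{align*}
and that \eqref{eq:interior} holds at all remaining interior points. Then $X$
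is locally $\CBB(\kappa)$.
\end{theorem}

For no $\alpha_i\in[0,2)$ can $o$ be replaced by $O$, and the same is true in
\eqref{eq:boundary}; see Remark~\ref{rem:sharp}. One might still hope that it
is enough to test each point along a sequence of radii, as in the
Blaschke--Privalov theorem on subharmonic functions. This is false.

\begin{theorem}\label{thm:example}
There are a complete length space $X$ homeomorphic to $\R^2$ with property
\textup{(ET)} and a geometric sequence $r_j\to0$ such that each $x\in X$
satisfies $\HH^2(B_{r_j}(x))\leq\pi r_j^2$ for all large $j$, while $X$ is not
locally $\CBB(\kappa)$ for any $\kappa$.
\end{theorem}

\begin{remark}
Normed planes show that (ET) cannot be omitted; see \cite{LSoul} for
equivalent conditions. Inequality \eqref{eq:interior} is the pointwise form of
the volumic lower scalar curvature bound discussed by Gromov \cite{Gromov};
Deng \cite{Deng} studies a locally uniform form. For $C^1$ Riemannian metrics,
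Wang and Wang \cite{WW} derive the pointwise form from a distributional
curvature bound. In dimension two, Theorem~\ref{thm:main} goes in the opposite
direction, and it applies in particular to all continuous Riemannian metrics.
\end{remark}

As in \cite{LS}, we parametrize $X$ conformally and study the conformal factor
$f$. We also take from \cite[Section~5]{LS} a monotone radial average and the
idea of varying the conformal coordinate. A related comparison of balls with
star-shaped sets appears in \cite{CV}. In \cite{LS}, the uniformity in
\eqref{eq:uniform} provides a lower bound for $f$ and a semicontinuous
representative. Without semicontinuity, pointwise mean value inequalities are
not enough: the sign of $\operatorname{Re}z$ has the mean value property on
small discs about every point.

We use Baire's theorem to pass to a portion of the set where the conclusion
fails. There we prove that $f^{-2}$ has an approximate limit at every point,
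and we obtain semicontinuity from an estimate of harmonic measure. Category
and harmonic measure are combined in a similar spirit in Bourgain's uniqueness
theorem for multiple trigonometric series \cite{Bourgain}. Next, the area
bound at a single point yields a \emph{linear} mean value inequality for
$f^{-2}$, which allows us to handle exceptional sets. The outcome is
\begin{equation}\label{eq:linear}
 \Delta\bigl(e^{\langle b,z\rangle}f^{-2}\bigr)
 \geq2\kappa e^{\langle b,z\rangle}\qquad\text{for all }b\in\R^2
\end{equation}
in the sense of distributions. For $\kappa=0$ this is the classical criterion
for log-subharmonicity; compare \cite{BR}. These inequalities survive
convolution, so the metric is an increasing limit of smooth metrics of
curvature at least $\kappa$. This replaces the use of Reshetnyak's theory and
the discussion of cusps in \cite{LS}; we do not rely on the results of that
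paper.

Section~\ref{sec:charts} provides the charts. Sections~\ref{sec:limits}
and~\ref{sec:inequality} derive \eqref{eq:linear} under additional
assumptions, and Section~\ref{sec:metric} recovers the metric from it. The
additional assumptions are removed in Sections~\ref{sec:usc}
and~\ref{sec:proof}. Appendix~\ref{app:examples} contains the examples.

\section{Preliminaries}\label{sec:prelim}

A \emph{length surface} is a length space homeomorphic to a $2$-manifold with
possibly empty boundary. Open and closed metric balls are written $B_r(x)$ and
$\bar B_r(x)$. Euclidean discs in $\CC=\R^2$ are written $\D_r(x)$, with
$\D_r=\D_r(0)$ and $\D=\D_1$. The Lebesgue measure of a planar set $E$ is
$|E|=\HH^2(E)$. A length space, or an open subset of one, is locally
$\CBB(\kappa)$ if the four-point comparison of \cite{AKP} holds in a
neighborhood of each point. This comparison passes to subsets and to limits.

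We use three standard facts about a smooth, possibly incomplete, Riemannian
surface $M$ of curvature at least $\kappa$. If $\bar B_r(x)$ is compact, then
$B_r(x)$ has area at most $\vk(r)$. If $\bar B_{100s}(x)$ is compact and $s$
is small in terms of $\kappa$, then the four-point comparison holds in
$B_s(x)$, by Toponogov's theorem. Under the same assumption, the segment
inequality \cite[Theorem~2.11]{CCo} gives
\begin{equation}\label{eq:segment}
 \int_{V\times V}\Bigl(\int_{[z,z']}h\dd s\Bigr)\dd A(z)\dd A(z')
 \leq C(\kappa,s)\,A(V)\int_Mh\dd A
\end{equation}
for open $V\subset B_s(x)$ and $h\geq0$. Here $A$ is the area measure and
$[z,z']$ is a minimizing geodesic. The proofs of these facts only involve
geodesics in the compact ball.

For Sobolev maps $u\in W^{1,2}(\D,X)$ we refer to \cite{HKST,LW}. At almost
every $z$, such a map has an approximate metric differential $\apmd u_z$. This
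is a seminorm, and its maximum on the unit circle is the minimal weak upper
gradient $|Du|(z)$. Property \emph{(ET)} requires that, for every $u$, these
seminorms come almost everywhere from positive semidefinite quadratic forms
\cite[Definition~11.1]{LW}. Up to a null set, $\D$ is a countable union of
compact sets on which $u$ is Lipschitz. If $u$ is injective, the area formula
\cite{Kirchheim} therefore shows that the integral of the Jacobian of
$\apmd u$ over a Borel set $E$ is at most $\HH^2(u(E))$, with equality if $E$
avoids that null set.

We need the uniformization theorem of Ntalampekos and Romney
\cite[Theorem~1.2]{NR2}, in the analytic form given by
\cite[Theorem~1.4]{NR1}; see also \cite{MW}.

\begin{theorem}\label{thm:NR}
Let $Y$ be a metric space homeomorphic to $\overline\D$ with
$\HH^2(Y)<\infty$. There is a continuous surjection $u:\overline\D\to Y$ with
connected fibers such that $u\in W^{1,2}(\D,Y)$ and $|Du|^2\leq\frac4\pi J_u$
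almost everywhere, where $J_u$ is the Radon--Nikodym derivative of the measure
$E\mapsto\HH^2(u(E))$.
\end{theorem}

Our references for potential theory are \cite{AG,Ransford}. A subharmonic
function is approximately continuous wherever it is finite, by upper
semicontinuity and the sub-mean inequality. Consequently, a measurable set
which is thin at a point has density zero there. Polar sets are $\HH^1$-null.

\section{Conformal charts}\label{sec:charts}

A \emph{chart} is a triple $(D,d,f)$, where $D\subset\CC$ is bounded and open,
$d$ is a metric inducing the usual topology of $D$, and $0\leq f\in L^2(D)$,
such that:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $(D,d)$ is isometric to an open subset of a length space;
\item every function $\phi$ which is $1$-Lipschitz for $d$ belongs to
$W^{1,2}_{\loc}(D)$ and satisfies $|\nabla\phi|\leq f$ almost everywhere.
\end{enumerate}
In a chart, $B_r(x)$ always refers to $d$. If $\bar B_R(x)$ is compact, then
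by (C1) each point of $B_R(x)$ is joined to $x$ by a geodesic in that ball. We
put
\[
 m=f^2\dd z,\qquad \delta_x(r)=\frac{m(B_r(x))}{\pi r^2}-1.
\]
Charts can be restricted to open subsets, which does not increase $\delta_x$.
They can also be transported by a conformal map $\psi$. The new factor is
$(f/|\psi'|)\circ\psi^{-1}$, and the functions $\delta_x$ are unchanged.

Fix $\kappa\in\R$. We call a chart \emph{admissible} if
$D=G\cup N\cup\bigcup_{i=1}^\infty E_i$, where
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\delta_x(r)\leq-\kappa r^2/12+o(r^2)$ for each $x\in G$;
\item $m(N)=0$, and $\delta_x(r)\leq O(r^2)$ for each $x\in N$;
\item $\HH^{\alpha_i}(E_i)<\infty$ for $d$ or for the Euclidean metric, with
$0\leq\alpha_i<2$, and $\delta_x(r)\leq o(r^{\alpha_i})$ for each $x\in E_i$.
\end{enumerate}
Let $\widehat X$ be the double of $X$ along $\partial X$, or $X$ itself if
$\partial X=\emptyset$. It is a length space, and it contains each half
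isometrically.

\begin{proposition}\label{prop:charts}
Under the assumptions of Theorem~\ref{thm:exceptional}, each $p\in X$ has a
neighborhood in $\widehat X$ isometric to $(D,d)$ for an admissible chart
$(D,d,f)$.
\end{proposition}

\begin{proof}
Every $q\in X$ satisfies $\HH^2(B_r(q))=O(r^2)$ as $r\to0$. In particular, a
closed disc neighborhood $Y$ of $p$ in $X$ has finite area. Let $u$ be given
by Theorem~\ref{thm:NR}.

The usual capacity argument shows that $u$ is injective; compare
\cite[Theorem~7.4]{NR1}. Given $q\in Y$, set $\rho=d_X(q,u(\cdot))$ and fix
$0<R<\max\rho$. Truncate $\log(\rho/r)/\log(R/r)$ at $0$ and $1$. The
resulting continuous function vanishes on the continuum $u^{-1}(q)$ and equals
$1$ on a fixed disc. Since $\int_{\{\rho<t\}}|Du|^2\dd z=O(t^2)$, its
Dirichlet energy is $O(1/\log(R/r))$, which tends to zero with $r$. Two
disjoint nondegenerate continua in $\overline\D$ have positive relative
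capacity, so $u^{-1}(q)$ is a point.

Thus $u$ is a homeomorphism. By (ET), the seminorm $\apmd u_z$ is Euclidean,
with singular values $s_1\geq s_2$. The area formula gives $J_u=s_1s_2$, and
hence $s_1\leq\frac4\pi s_2$ almost everywhere. By the measurable Riemann
mapping theorem, precomposing $u$ with a quasiconformal self-map of
$\overline\D$ produces a Sobolev homeomorphism $\Phi:\overline\D\to Y$ with
$\apmd\Phi_z=f(z)|\cdot|$ almost everywhere. The pulled-back metric $d$
satisfies (C2), and $m(E)\leq\HH^2(\Phi(E))$ for all Borel sets $E$. If
$p\notin\partial X$, then $(\D,d,f)$ is the required chart.

Let $p\in\partial X$. After a M\"obius transformation and a restriction,
$\Phi$ maps $\D\cap\{\operatorname{Im}z\geq0\}$ onto an open neighborhood of
$p$ in $X$, and $\Phi^{-1}(\partial X)=(-1,1)$. Extend $\Phi$ and $f$ by
reflection. This identifies $\D$ with an open subset of $\widehat X$.
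Condition (C2) persists, since a continuous function which is Sobolev on both
half-discs is Sobolev on the disc. For $x\in(-1,1)$ we have
$m(B_r(x))\leq2\HH^2(B^X_r(\Phi(x)))$, so $\delta_x(r)\leq o(r)$ by
\eqref{eq:boundary}. Hence $(-1,1)$ may serve as one of the sets $E_i$, with
$\alpha_i=1$.
\end{proof}

The next estimate bounds Euclidean distances in terms of $d$.

\begin{lemma}\label{lem:capacity}
In any chart, if $\bar B_R(x)$ is compact and $0<r=d(x,y)<R$, then
\[
 |x-y|\leq4\diam(D)\,\frac rR\,e^{I},\qquad
 I=\frac{1+\delta_x(R)}2+\int_r^R\delta_x(t)\frac{dt}t,
\]
where $\diam(D)$ is the Euclidean diameter.
\end{lemma}

\begin{proof}
We may assume $x=0$ and $\diam(D)=1$, so that $D\subset\D$. Put
$\rho=d(0,\cdot)$, $L=\log(R/r)$ and $\Lambda=\log(4/|y|)$. Let $v$ be
$\log(\rho/r)$ truncated at $0$ and $L$, and extended by $L$ outside $D$. By
(C2) and Tonelli's theorem,
\[
 \int|\nabla v|^2\dd z\leq\int_{\{r<\rho<R\}}\frac{dm}{\rho^2}
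 \leq\frac{m(B_R(0))}{R^2}+2\int_r^R\frac{m(B_t(0))}{t^3}\dd t=2\pi(L+I).
\]
The function $v$ vanishes on a geodesic from $0$ to $y$ and equals $L$ near
$\partial\D$. By Gr\"otzsch's theorem \cite[Chapter~II]{LV}, the complement of
this geodesic in $\D$ is a ring of modulus at most $\Lambda$, so the energy of
$v$ is at least $2\pi L^2/\Lambda$. Therefore
$L+I\geq L^2/\Lambda\geq2L-\Lambda$. This gives $\Lambda\geq L-I$, as claimed.
\end{proof}

\section{Conformal factor: approximate limits}\label{sec:limits}

We call a chart \emph{tame} if there are $r_0,C_0>0$ such that
\begin{equation}\label{eq:tame}
 d(x,y)\geq|x-y|\quad\text{and}\quad
 \int_0^{r_0}\delta_x^+(t)\frac{dt}t\leq C_0
 \qquad\text{for all }x,y\in D,
\end{equation}
where $\delta_x^+=\max\{\delta_x,0\}$. Throughout this section the chart is
tame. Applying (C2) to $\operatorname{Re}z$ gives $f\geq1$ almost everywhere.
We choose a Borel representative with $1\leq f<\infty$ and extend it by $1$
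outside $D$.

\begin{proposition}\label{prop:limits}
At every $x\in D$, the function $f$ has an approximate limit
$a(x)\in[1,\infty]$. Moreover:
\begin{enumerate}
\item if $a(x)<\infty$, then $\liminf_{z\to x}d(x,z)/|x-z|\geq a(x)$;
\item if $\int_0^r\delta_x^+(t)\dd t/t\to0$ as $r\to0$, uniformly for $x$ in a
set $F\subset D$, then $a|_F$ is lower semicontinuous.
\end{enumerate}
\end{proposition}

When studying a fixed center $x$, we translate it to $0$, choose $R$ with
$\overline{\D_R}\subset D$, and write $\rho=d(0,\cdot)$. For a function $q$
with $q(z)\geq|z|$ set
\begin{equation}\label{eq:H}
 H[q](r)=\frac1{2\pi}\int
 \Bigl(\min\Bigl\{\frac{q^2}{r^2},1\Bigr\}
      -\min\Bigl\{\frac{|z|^2}{r^2},1\Bigr\}\Bigr)\frac{dz}{|z|^2}
 \in[0,\infty].
\end{equation}
The integrand is nonnegative and vanishes outside $\D_r$. If $q=c|z|$ with
$c\geq1$, then $H[q]\equiv\log c$. When $q$ is the radial length, $H[q]$ is
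the average introduced in \cite[Section~5.2]{LS}. The following lemma adapts
the monotonicity proved there. It holds at every center, and it keeps the
error term.

\begin{lemma}\label{lem:monotone}
Let $q$ be a Borel function on $\overline{\D_R}$. Suppose that on almost every
ray from $0$ it is locally absolutely continuous away from $0$, tends to zero
at $0$, and satisfies $q\geq\rho$ and $|\partial q|\leq f$, where $\partial$
is the radial derivative. Put
\[
 e_q=f^2-2\frac q{|z|}\partial q+\frac{q^2}{|z|^2}
 \geq\Bigl(f-\frac q{|z|}\Bigr)^2.
\]
Then, for $0<s<r\leq R$,
\[
 H[q](r)+\int_s^r\frac1{\pi t^3}\int_{\{q<t\}}e_q\dd z\dd t
 \leq H[q](s)+\int_s^r\delta_x(t)\frac{dt}t.
\]
\end{lemma}

\begin{proof}
We may assume $H[q](s)<\infty$. Then $J(t)=\int_{\{q<t\}}q^2|z|^{-2}\dd z$ is
finite for all $t\leq R$. The $t$-derivative of $\min\{q^2/t^2,1\}$ is
$-2q^2t^{-3}\mathbf 1_{\{q<t\}}$, so
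\[
 H[q](r)-H[q](s)=\int_s^r\Bigl(1-\frac{J(t)}{\pi t^2}\Bigr)\frac{dt}t.
\]
The function $q\,\partial q/|z|$ is integrable over $\{q<t\}$ by the
Cauchy--Schwarz inequality. Its integral is $\pi t^2$, because
$\min\{q,t\}^2/2$ runs from $0$ to $t^2/2$ along almost every ray. As
$\{q<t\}\subset B_t(0)$ up to a null set,
\[
 \int_{\{q<t\}}e_q\dd z=m(\{q<t\})-2\pi t^2+J(t)
 \leq\pi t^2(\delta_x(t)-1)+J(t).
\]
Combining the two formulas proves the lemma.
\end{proof}

By (C2), the lemma applies to $q=\rho$. Writing $H_x=H[\rho]$, we see that
$H_x(r)-\int_0^r\delta_x^+(t)\dd t/t$ is nonincreasing. We \emph{define}
$a(x)\in[1,\infty]$ by
\begin{equation}\label{eq:a}
 \log a(x)=\lim_{r\to0}H_x(r)
 =\sup_{0<r\leq R}\Bigl(H_x(r)-\int_0^r\delta_x^+(t)\frac{dt}t\Bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Suppose first that $a=a(x)<\infty$, and put $k=\rho/|z|\geq1$. Since
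$|\nabla\rho|\leq f$, the quotient $e_\rho/\rho^2$ dominates both
$|\nabla\log k|^2$ and $(f/k-1)^2/|z|^2$. Let $s\to0$ in
Lemma~\ref{lem:monotone} and change the order of integration. This shows that
$e_\rho/\rho^2$ is integrable near $0$, and therefore
\begin{equation}\label{eq:energy}
 \int_{\D_t}\Bigl(|\nabla\log k|^2+\frac{(f/k-1)^2}{|z|^2}\Bigr)\dd z\to0
 \qquad(t\to0).
\end{equation}
In particular, $\log k\in W^{1,2}$ near $0$, as points are removable for
Sobolev functions.

Set $k_t(z)=k(tz)$ on $\D$ and let $\log c_t$ be the mean of $\log k_t$. By
Poincar\'e's inequality, $\log(k_t/c_t)\to0$ in $W^{1,2}(\D)$. By Trudinger's
inequality, $k_t/c_t\to1$ in $L^2(\D)$. Now
\[
 H_x(t)=\frac1{2\pi}\int_\D\bigl(\min\{k_t^2,|z|^{-2}\}-1\bigr)\dd z.
\]
If $c_t\to c\in[1,\infty]$ along a sequence, the right side tends to $\log c$
along it; for $c=\infty$ use Fatou's lemma. Thus $c=a$, and
\begin{equation}\label{eq:blowup}
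 \log k_t\to\log a\quad\text{in }W^{1,2}(\D).
\end{equation}
Together with \eqref{eq:energy}, this shows that $a$ is the approximate limit
of $f$ at $x$.

If (i) fails, there are $0<c'<c<a$ and points $z_j$ with $t_j=|z_j|\to0$ and
$\rho(z_j)\leq c't_j$. For each $s\in[c'/c,1]$, a geodesic from $0$ to $z_j$
meets the circle $|z|=st_j$ at a point where $k\leq c$. But by
\eqref{eq:blowup}, a subsequence of $k_{t_j}$ converges to $a$ uniformly on
almost every circle about $0$. This contradiction proves (i).

Next, $a$ is finite almost everywhere. Indeed, if $\mathcal Mf$ is the
Hardy--Littlewood maximal function, then
$\int_{S^1}\rho(t\theta)\dd\theta\leq\int_{\D_t}f|z|^{-1}\dd z
\leq Ct\mathcal Mf(x)$. Using $\min\{\rho^2/r^2,1\}\leq\rho/r$ in \eqref{eq:H},
we get $H_x(r)\leq C\mathcal Mf(x)$. By the first part of the proof, $a=f$
almost everywhere.

For fixed $r$, the function $y\mapsto H_y(r)$ is lower semicontinuous, by
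Fatou's lemma and the continuity of $d$. Hence \eqref{eq:a} gives, for every
sequence $y_j\to x$ and all small $r$,
\[
 \liminf_j\log a(y_j)\geq
 H_x(r)-\limsup_j\int_0^r\delta_{y_j}^+(t)\frac{dt}t.
\]
Letting $r\to0$ proves (ii). With \eqref{eq:tame}, it also gives
$\liminf_{y\to x}\log a(y)\geq\log a(x)-C_0$. So if $a(x)=\infty$, then
$a(y)\to\infty$ as $y\to x$, and the approximate limit of $f$ at $x$ is
$\infty$.
\end{proof}

\section{The linear curvature inequality}\label{sec:inequality}

In a tame chart we put $g=a^{-2}$ on $D$ and $g=1$ elsewhere. Then
$0\leq g\leq1$, $g=f^{-2}$ almost everywhere, and $g$ is approximately
continuous at every point of $D$.

\begin{proposition}\label{prop:analytic}
If a chart is tame and admissible and $g$ is upper semicontinuous on $D$, then
\eqref{eq:linear} holds on $D$.
\end{proposition}

We test the Laplacian with the averages
\[
 M_xu(t)=\frac1{2\pi t}\int_{\D_t(x)}\frac{u(z)}{|z-x|}\dd z,\qquad
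 L_\eps u(x)=\int_0^\infty\bigl(M_xu(\eps\tau)-u(x)\bigr)
 \frac{2\tau\dd\tau}{(1+\tau^2)^2}.
\]
Thus $M_xu(t)$ is the mean over $0<s<t$ of the circle means of radius $s$. If
$\Delta u$ is a constant $c$ near $x$, then $M_xu(t)-u(x)=ct^2/12$ for small
$t$. The natural scale for $L_\eps$ is
$\ell(\eps)=\frac16\eps^2\log(1/\eps)$, since for fixed $t_0>0$
\begin{equation}\label{eq:moment}
 \int_0^{t_0/\eps}(\eps\tau)^2\frac{2\tau\dd\tau}{(1+\tau^2)^2}
 =12\ell(\eps)+O(\eps^2),\qquad
 \int_{t_0/\eps}^\infty\frac{2\tau\dd\tau}{(1+\tau^2)^2}=O(\eps^2).
\end{equation}

\subsection{From averages to distributions}

We start with a variant of the Blaschke--Privalov theorem. As in the classical
proof, the exceptional points are excluded by adding a potential.

\begin{lemma}\label{lem:privalov}
Let $u$ be a bounded Borel function on $\CC$ which is upper semicontinuous on
a bounded open set $D=G\cup N\cup\bigcup_iE_i$. Assume that $|N|=0$ and that
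$\HH^{\alpha_i}(E_i)<\infty$ in the Euclidean metric, $0\leq\alpha_i<2$.
Suppose that, as $\eps\to0$,
\[
 L_\eps u(x)\geq
 \begin{cases}
 (2\kappa-o(1))\ell(\eps)&\text{for }x\in G,\\
 -O(\ell(\eps))&\text{for }x\in N,\\
 -o(\eps^{\alpha_i})&\text{for }x\in E_i,\text{ if }\alpha_i>0.
 \end{cases}
\]
Then $\Delta u\geq2\kappa$ on $D$.
\end{lemma}

\begin{proof}
There is a finite compactly supported measure $\mu$ such that
\begin{equation}\label{eq:mu}
 \lim_{t\to0}\frac{\mu(\D_t(x))}{t^2}=\infty\quad(x\in N),\qquad
 \limsup_{t\to0}\frac{\mu(\D_t(x))}{t^{\alpha_i}}>0\quad(x\in E_i).
\end{equation}
It suffices to treat each set separately and to take a weighted sum. For $N$,
add up the Lebesgue measures on open sets $U_j$ with $N\subset U_j\subset D$
and $|U_j|\leq2^{-j}$. For $E_i$, the restriction of $\HH^{\alpha_i}$ to a
Borel hull works outside an $\HH^{\alpha_i}$-null set
\cite[Theorem~6.2]{Mattila}. Cover each point of this null set infinitely
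often by discs $\D_{t_j}(z_j)$ with $\sum t_j^{\alpha_i}<\infty$, and add the
mass $t_j^{\alpha_i}$ at $z_j$.

Put $P(z)=\int\log|z-\zeta|\dd\mu(\zeta)$. If $P(x)$ is finite, the circle
mean of radius $s$ exceeds it by $\int_0^s\mu(\D_t(x))\dd t/t$. Hence
$M_xP(t)-P(x)\geq\frac14\mu(\D_{t/4}(x))$.

We claim that $w=u+\lambda P-\frac12(\kappa-\lambda)|z|^2$ is subharmonic for
every $\lambda>0$. Otherwise, as $w$ is upper semicontinuous, its difference
with some locally defined harmonic function has a finite local maximum at a
point $x\in D$. Then $P(x)$ is finite, and for all $t$ below some $t_0>0$,
\[
 M_xu(t)-u(x)\leq\frac{\kappa-\lambda}6t^2-\frac\lambda4\mu(\D_{t/4}(x)).
\]
By \eqref{eq:moment},
\[
 L_\eps u(x)\leq2(\kappa-\lambda)\ell(\eps)+O(\eps^2)-\frac\lambda4I(\eps),
 \qquad
 I(\eps)=\int_0^{t_0/\eps}\mu(\D_{\eps\tau/4}(x))
 \frac{2\tau\dd\tau}{(1+\tau^2)^2}.
\]
This excludes $x\in G$. It excludes $x\in N$, since then
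$I(\eps)/\ell(\eps)\to\infty$. If $x\in E_i$ with $\alpha_i>0$, then
$I(\eps)\geq c\mu(\D_\eps(x))\geq c'\eps^{\alpha_i}$ along a sequence
$\eps\to0$, with $c,c'>0$. Since $\ell(\eps)=o(\eps^{\alpha_i})$, this is
again impossible. Finally, if $x\in E_i$ with $\alpha_i=0$, then $x$ is an
atom of $\mu$ and $P(x)=-\infty$. The claim follows, and $\lambda\to0$ gives
the lemma.
\end{proof}

\subsection{A mean value inequality}

\begin{lemma}\label{lem:mean}
In a tame chart, let $a=a(x)<\infty$ and $\overline{\D_R(x)}\subset D$. Put
$\tilde\delta=\delta_x$ on $(0,R]$ and $\tilde\delta=1$ on $(R,\infty)$. Then,
for every $\eps>0$,
\begin{equation}\label{eq:mean}
 L_\eps g(x)\geq-\frac2{a^2}\int_0^\infty
 \tilde\delta(a\eps s)\frac{1+2s^2}{(1+s^2)^2}\frac{ds}s.
\end{equation}
\end{lemma}

\begin{proof}
Assume $x=0$ and let $Q(t\theta)=\int_0^tf(s\theta)\dd s\in[t,\infty]$ be the
radial length. We first show that
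\begin{equation}\label{eq:HQ}
 H[Q](r)\leq\log a+\int_0^r\tilde\delta(t)\frac{dt}t\qquad(r>0).
\end{equation}
For $0<\eta<R$, let $q_\eta=\rho$ on $\D_\eta$ and
$q_\eta(t\theta)=\rho(\eta\theta)+\int_\eta^tf(s\theta)\dd s$ for $t\geq\eta$.
Lemma~\ref{lem:monotone} applies to $q_\eta$, and $H[q_\eta](s)=H_x(s)$ for
$s\leq\eta$. Letting $s\to0$ gives \eqref{eq:HQ} for $r\leq R$ with $q_\eta$
in place of $Q$. As $q_\eta\to Q$ for $\eta\to0$, Fatou's lemma gives it for
$Q$. For $r>R$, the inequality $\min\{Q^2/r^2,1\}\leq\min\{Q^2/R^2,1\}$
implies $H[Q](r)\leq H[Q](R)+\log(r/R)$. This proves \eqref{eq:HQ}. Since
$H[Q]\geq0$, the integral in \eqref{eq:HQ} converges absolutely.

The probability measure $d\nu=4r^3(1+r^2)^{-3}\dd r$ on $(0,\infty)$ satisfies
\[
 \int\min\{s^2/r^2,1\}\dd\nu(r)=1-\frac1{1+s^2},\qquad
 \nu([s,\infty))=\frac{1+2s^2}{(1+s^2)^2}.
\]
Apply \eqref{eq:HQ} at the radius $a\eps r$, subtract $H[a|z|]=\log a$, and
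integrate against $\nu$. With $\tau=|z|/\eps$ and $y=a^2|z|^2/Q(z)^2$, we
obtain
\begin{equation}\label{eq:averaged}
 \frac1{2\pi}\int_\CC\Bigl(\frac1{1+\tau^2}-\frac y{y+\tau^2}\Bigr)
 \frac{dz}{|z|^2}
 \leq\int_0^\infty\tilde\delta(a\eps s)\frac{1+2s^2}{(1+s^2)^2}\frac{ds}s.
\end{equation}
Concavity in $y$ and Jensen's inequality give
\[
 \frac y{y+\tau^2}\leq\frac1{1+\tau^2}+\frac{\tau^2(y-1)}{(1+\tau^2)^2},
 \qquad
 y(t\theta)\leq\frac{a^2}t\int_0^tf(s\theta)^{-2}\dd s.
\]
So the mean of $y-1$ on the circle $|z|=t$ is at most $a^2(M_xg(t)-g(x))$, and
the left side of \eqref{eq:averaged} is at least $-\frac12a^2L_\eps g(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
Let $a(x)<\infty$. The kernel in \eqref{eq:mean} is $O(1/s)$ near $0$ and
$2s^{-3}+O(s^{-5})$ at infinity, so it also obeys \eqref{eq:moment}. Hence, if
$\delta_x(r)\leq cr^2$ for small $r$, with $c\in\R$, then
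\[
 L_\eps g(x)\geq-24c\,\ell(\eps)-O(\eps^2).
\]
Likewise, $\delta_x(r)\leq o(r^\alpha)$ with $0<\alpha<2$ implies
$L_\eps g(x)\geq-o(\eps^\alpha)$. The points with $a(x)=\infty$ form a null
set on which $g=0$ and $L_\eps g\geq0$; we move them into $N$. Since $f\geq1$
and $d$ dominates the Euclidean metric, $|N|=0$ and each $E_i$ has finite
Euclidean $\HH^{\alpha_i}$-measure. Lemma~\ref{lem:privalov} now gives
$\Delta g\geq2\kappa$.

Given $b\in\R^2$ and a point of $D$, choose a conformal map $\psi$ on a small
disc about this point with $|\psi'|^2=ce^{\langle b,z\rangle}$. Take $c>0$ so
small that $\psi$ is $1$-Lipschitz. The transported chart is tame and
admissible. Approximate limits are invariant under diffeomorphisms, so its
function $g$ is $(|\psi'|^2g)\circ\psi^{-1}$, which is upper semicontinuous.
The first part applies to it and yields
$\Delta(|\psi'|^2g)\geq2\kappa|\psi'|^2$. This is \eqref{eq:linear}.
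\end{proof}

\section{Recovering the metric}\label{sec:metric}

Let $(D,d,f)$ be any chart, and let $\Omega\subset D$ be an open set on which
$f^{-2}\in L^\infty_{\loc}$ and \eqref{eq:linear} holds. By the case $b=0$,
there is a representative $g\geq0$ of $f^{-2}$ such that $g-\kappa|z|^2/2$ is
subharmonic on $\Omega$. It is approximately continuous, so in a tame chart it
agrees with the function $g$ of Section~\ref{sec:inequality}.

\begin{lemma}[Smoothing]\label{lem:smoothing}
On each open $U\Subset\Omega$ there are smooth positive functions
$g_j\downarrow g$ such that the metrics $g_j^{-1}|dz|^2$ have curvature at
least $\kappa$. Moreover, $\log(1+g)+|\kappa||z|^2/2$ is subharmonic on
$\Omega$, and $\{g=0\}$ is polar.
\end{lemma}

\begin{proof}
Let $\chi_j$ be radial mollifiers at small scales decreasing to $0$. Since
$w=g+|\kappa||z|^2/2$ is subharmonic, the functions
$g_j=w*\chi_j-|\kappa||z|^2/2+1/j$ decrease to $g$. Each is the sum of
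$g*\chi_j$ and a positive constant. Inequality \eqref{eq:linear} reads
\[
 \Delta g+2\langle b,\nabla g\rangle+|b|^2g\geq2\kappa.
\]
It is preserved by convolution and by adding positive constants, so it holds
for $g_j$. Choosing $b=-\nabla g_j/g_j$ at a given point, we find
\begin{equation}\label{eq:curvature}
 g_j\Delta\log g_j\geq2\kappa.
\end{equation}
The left side is twice the curvature of $g_j^{-1}|dz|^2$.

The same argument applies to $1+g_j$ and gives
$\Delta\log(1+g_j)\geq-2|\kappa|$. The second assertion follows by taking the
decreasing limit. Finally, let $P$ be the logarithmic potential with
$\Delta P=2|\kappa|f^2\mathbf 1_U$. By \eqref{eq:curvature}, the functions
$\log g_j+P$ are subharmonic on $U$. Their decreasing limit $\log g+P$ is
finite almost everywhere and equals $-\infty$ on $\{g=0\}$.
\end{proof}

We call $\Omega$ \emph{regular} if, in addition, every simple arc
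$\gamma\subset\Omega$ of finite $d$-length is Euclidean rectifiable and
satisfies
\begin{equation}\label{eq:length}
 \int_\gamma g^{-1/2}\dd s\leq\length_d(\gamma).
\end{equation}
All these conditions are local, so a union of regular sets is regular. They
are also invariant under homotheties of the coordinate.

\begin{lemma}\label{lem:regular}
Under the assumptions of Proposition~\ref{prop:analytic}, the set $D$ is
regular.
\end{lemma}

\begin{proof}
Only the condition on arcs remains. By \eqref{eq:tame}, an arc $\gamma$ of
finite $d$-length can be parametrized by Euclidean arclength. The set
$\{a=\infty\}=\{g=0\}$ is polar, so $a(\gamma(s))<\infty$ for almost every
$s$. By Proposition~\ref{prop:limits}(i), the increasing function
$s\mapsto\length_d(\gamma|_{[0,s]})$ has derivative at least $a(\gamma(s))$
almost everywhere. This gives \eqref{eq:length}.
\end{proof}

\begin{proposition}\label{prop:metric}
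Let $\Omega$ be regular. Then $(\Omega,d)$ is locally $\CBB(\kappa)$. If
$\bar B_R(y)$ is a compact subset of $\Omega$, then $m(B_r(y))\leq\vk(r)$ for
all $r<R$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:smoothing} to the connected open set $U=B_R(y)$. Put
$f_j=g_j^{-1/2}$, and let $d_j$ and $m_j$ be the distance and the area of
$f_j^2|dz|^2$ on $U$. Both increase with $j$. By \eqref{eq:length}, we have
$d_j(z,z')\leq d(z,z')$ whenever $z$ and $z'$ are joined by a $d$-geodesic in
$U$.

Fix $x\in U$ and a small $s>0$ such that the closed $d_1$-ball of radius
$100s$ about $x$ is compact. The same then holds for all $d_j$. Choose an open
neighborhood $V\subset B_s(x)\cap U$ of $x$ on which $d_j\leq d$ for all $j$.
The metric $d_\infty=\lim d_j\leq d$ is continuous on $V\times V$. Let $\phi$
be $1$-Lipschitz for $d$. We claim that
\[
 \int_{V\times V}\bigl(|\phi(z)-\phi(z')|-d_j(z,z')\bigr)^+\dd m_j\dd m_j
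 \leq C\int_U\Bigl(\frac{|\nabla\phi|}{f_j}-1\Bigr)^+\dd m_j
 \leq C\int_U(f-f_j)f\dd z,
\]
with $C$ independent of $j$. For smooth functions the first inequality follows
from \eqref{eq:segment}, and it extends to $\phi$ by mollification. The second
follows from (C2). The right side tends to zero by dominated convergence.
Since $m_j\geq m_1$ and $d_j\leq d_\infty$, we conclude that
$|\phi(z)-\phi(z')|\leq d_\infty(z,z')$ on $V\times V$. Taking distance
functions for $\phi$ gives $d_\infty=d$ on $V$. The four-point comparison holds
on $V$ for every $d_j$, and hence for $d$. This proves the first assertion.

Now let $r<r'<R$. By Dini's theorem and compactness, there is
$0<\sigma<r'-r$ such that $d_j\to d$ uniformly on the pairs in
$\bar B_{r'}(y)$ at $d$-distance at most $\sigma$. A curve from $y$ which
leaves $B_{r'}(y)$ begins with $\lfloor r'/\sigma\rfloor$ consecutive subarcs
in $\bar B_{r'}(y)$ whose endpoints are at $d$-distance $\sigma$. Its
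$d_j$-length is therefore at least $r'-\sigma-o(1)$, uniformly in the curve.
So for large $j$ the closed $d_j$-ball of radius $r$ about $y$ is compact. The
open $d_j$-ball contains $B_r(y)$, whence $m_j(B_r(y))\leq\vk(r)$. Let
$j\to\infty$.
\end{proof}

\section{Semicontinuity across a closed set}\label{sec:usc}

Proposition~\ref{prop:limits}(ii) will give semicontinuity of $g$ only along a
closed set. The next lemma extends it to a neighborhood. The reason is that
harmonic measure does not charge the points at which a domain has density
zero.

\begin{lemma}\label{lem:usc}
Let $D\subset\CC$ be open, let $F$ be closed in $D$, and let $u:D\to\R$ be
bounded. Assume that $u$ is subharmonic on $D\setminus F$, that $u|_F$ is
upper semicontinuous, and that $u$ is approximately continuous at each point
of $F$. Then $u$ is upper semicontinuous on $D$.
\end{lemma}

\begin{proof}
Fix $x\in F$ and $\lambda>u(x)$. Choose a disc $B\Subset D$ about $x$ with
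$u<\lambda$ on $F\cap B$. The set $S=B\cap\{u>\lambda\}$ avoids $F$ and has
density zero at each point of $F\cap B$. By outer regularity, there is an open
set $A$ with
\[
 S\subset A\subset B\setminus F,\qquad
 \int_{A\setminus S}\dist(z,F)^{-2}\dd z<\infty.
\]
Then $A$, too, has density zero at each point of $F\cap B$.

For $y\in A$ let $\omega_y$ be the harmonic measure of $A$ at $y$. The Green
function
\[
 \Gamma(z)=\int\log|z-\zeta|\dd\omega_y(\zeta)-\log|z-y|
\]
is nonnegative and subharmonic on $\CC\setminus\{y\}$, and it vanishes outside
$A$ except on a polar set. Fix $\zeta\in F\cap B$ and put
$\Gamma^*(t)=\sup_{\D_t(\zeta)}\Gamma$. For small $t$, the sub-mean inequality
gives
\[
 \Gamma^*(t)\leq\frac{|A\cap\D_{2t}(\zeta)|}{\pi t^2}\,\Gamma^*(2t)
 \leq\frac18\Gamma^*(2t).
\]
Hence $\Gamma^*(t)=O(t^3)$. Testing $\Delta\Gamma=2\pi\omega_y$ against a
cutoff function near $\zeta$, we get
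$\omega_y(\D_t(\zeta))\leq C\Gamma^*(2t)=O(t^3)$. Thus $F\cap B$ is a
countable union of sets on which this bound is uniform. Each of them is covered
by $O(t^{-2})$ discs of radius $t$ centered in it. So $\omega_y(F\cap B)=0$.

At each point of $(\partial A\cap B)\setminus F$, the function $u$ is upper
semicontinuous and at most $\lambda$. The two-constant theorem
\cite[Theorem~4.3.7]{Ransford} yields
\[
 u(y)\leq\lambda+(\sup u-\lambda)^+\,\omega_y(\partial B)\qquad(y\in A).
\]
The complement of $A$ has density one at $x$, so it is not thin there. Hence,
if $x\in\partial A$, it is a regular boundary point of the open set $A$
\cite[Theorem~7.5.1]{AG}, and $\omega_y(\partial B)\to0$ as $y\to x$ in $A$.
Since $u\leq\lambda$ on $B\setminus A$, we obtain
$\limsup_{y\to x}u(y)\leq\lambda$ in all cases.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proposition}\label{prop:all}
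If $(D,d,f)$ is an admissible chart, then $D$ is regular.
\end{proposition}

\begin{proof}
Let $\Omega$ be the largest regular open subset of $D$, and suppose that
$F=D\setminus\Omega$ is not empty. Let $x_0\in F$, and let $R\leq1$ be such
that $\bar B_{3R}(x_0)$ is compact. For $y\in B_R(x_0)$ put $s=d(y,F)$ and
choose a nearest point $x\in F$; it lies in $B_{2R}(x_0)$.
Proposition~\ref{prop:metric} and the inclusion $B_t(y)\subset B_{t+s}(x)$
give
\begin{equation}\label{eq:transfer}
 \delta_y^+(t)\leq
 \begin{cases}
 C(\kappa)t^2&\text{if }t<s,\\
 3s/t+4\delta_x^+(t+s)&\text{if }t\geq s.
 \end{cases}
\end{equation}
The integral of $3s/t$ over $(s,\infty)$ against $dt/t$ is at most $3$,
regardless of $s$.

\emph{Step 1: $F$ has no isolated points.}
Suppose that $x_0$ is isolated in $F$, and let $0<\eta\leq1/2$. By
admissibility, we may choose $R$ so small that $\delta_{x_0}\leq\eta$ on
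$(0,2R]$ and $F\cap B_{2R}(x_0)=\{x_0\}$. Let $y\neq x_0$, so that
$s=d(y,x_0)>0$. In the following, constants may depend on $\eta$ but not on
$y$. By \eqref{eq:transfer},
\[
 \delta_y(R)\leq C,\qquad
 \int_0^R\delta_y^+(t)\frac{dt}t\leq C+4\eta\log\frac Rs.
\]
Lemma~\ref{lem:capacity} shows that $|z-z'|\leq Cs^{-4\eta}d(z,z')$ for all
$z,z'$ close to $y$. By (C2), $f^{-1}\leq Cs^{-4\eta}$ almost everywhere near
$y$, and hence $g(y)\leq Cs^{-8\eta}$. The same lemma with center $x_0$ gives
$|y-x_0|\leq Cs^{1-\eta}\leq Cs^{1/2}$. Thus
$g(y)\leq C|y-x_0|^{-16\eta}$. As $\eta$ was arbitrary,
\[
 \log(1+g(y))=o\Bigl(\log\frac1{|y-x_0|}\Bigr)\qquad(y\to x_0).
\]
Lemma~\ref{lem:smoothing} and the maximum principle now show that $g$ is
bounded near $x_0$. Points are removable for bounded subharmonic functions, so
\eqref{eq:linear} extends across $x_0$. A simple arc passes through $x_0$ at
most once, so the condition on arcs extends as well. Hence $x_0\in\Omega$, a
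contradiction.

\emph{Step 2: a portion of $F$ is regular.}
For $n\in\mathbb N$ put
\[
 F_n=\{x\in F:\delta_x(t)\leq t^{1/n}\text{ for all }0<t\leq1/n\}.
\]
These sets are closed in $F$, because $x\mapsto m(B_t(x))$ is lower
semicontinuous. They cover $F$, except possibly for the countably many points
of the sets $E_i$ with $\alpha_i=0$. By Step~1, points are nowhere dense in
$F$. Baire's theorem therefore provides $n$, $x_0\in F$ and $R\leq1/(2n)$ such
that $\bar B_{3R}(x_0)$ is compact and $F\cap\bar B_{3R}(x_0)\subset F_n$.

Now \eqref{eq:transfer} bounds $\delta_y(R)$ and
$\int_0^R\delta_y^+(t)\dd t/t$ uniformly for $y\in B_R(x_0)$. By
Lemma~\ref{lem:capacity}, $|y-z|\leq Cd(y,z)$ on $D'=B_{R/2}(x_0)$. After a
homothety, the restriction of the chart to $D'$ is tame. Its function $g$ is
bounded and approximately continuous, and $g|_{F\cap D'}$ is upper
semicontinuous by Proposition~\ref{prop:limits}(ii). On $D'\setminus F$, the
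function $g-\kappa|z|^2/2$ is subharmonic. By Lemma~\ref{lem:usc}, $g$ is
upper semicontinuous on $D'$. Lemma~\ref{lem:regular} shows that $D'$ is
regular, which contradicts $x_0\in F$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exceptional}]
Under the assumptions of Theorem~\ref{thm:exceptional},
Propositions~\ref{prop:charts}, \ref{prop:all} and~\ref{prop:metric} show that
the four-point comparison holds in $\widehat X$ near each point of $X$. It is
inherited by the length space $X\subset\widehat X$. This proves
Theorem~\ref{thm:exceptional} and the sufficiency in Theorem~\ref{thm:main}.

The necessity is known. If $X$ is locally $\CBB(\kappa)$, each point has a
neighborhood which is a two-dimensional Alexandrov space
\cite[Proposition~1.1]{LN}. Such spaces have property (ET)
\cite[Section~11]{LW}, and this property is local. If the space of directions
at $x$ has length $\vartheta$, comparison with the $\kappa$-cone over it gives
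$\HH^2(B_r(x))\leq\frac\vartheta{2\pi}\vk(r)$ for small $r$; see
\cite[Section~10]{BGP}. Finally, $\vartheta\leq2\pi$ at all points, and
$\vartheta\leq\pi$ at boundary points.
\end{proof}

\appendix
\section{Sharpness of the assumptions}\label{app:examples}

To prove Theorem~\ref{thm:example}, we replace a cone point of negative
curvature by a pyramid. The negative curvature moves to the base vertices, and
at a suitable radius the pyramid makes the balls about these vertices small.
Then we iterate.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
\emph{The building block.}
For large $n$ let $X_0$ be the Euclidean cone of total angle
$\vartheta=2\pi+\pi/(n-1)$. The regular $n$-gon of circumradius $1$ about the
tip consists of $n$ isosceles triangles with apex angle $\vartheta/n$. Stretch
each triangle along its altitude until the apex angle is $\pi/n$. We regard
the result $S_n$ as the same set with a larger length metric. The stretching
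factor tends to $2$, and we assume that it is at most $3$. In $S_n$, the tip
has total angle $\pi$, and each of the $n$ base vertices has total angle
$2\pi+(\vartheta-\pi)/n=\vartheta$.

Let $S_\infty$ be the plane with the metric $4\,dr^2+r^2d\varphi^2$ on $\D$
and the Euclidean metric outside, and let $d_S$ be its distance. In polar
coordinates, with the angle rescaled to have period $2\pi$, the boundary of
the polygon is a graph $r=r_n(\varphi)$, and $r_n\to1$ in the Lipschitz norm.
The maps $(r,\varphi)\mapsto(r/r_n(\varphi),\varphi)$ from $S_n$ to $S_\infty$
send the base vertices to $\partial\D$, and their bi-Lipschitz constants tend
to $1$.

Consider $v=-1\in S_\infty$. If $|w-v|=3$, then
$d_S(v,w)>\operatorname{Re}(w-v)$. Indeed, $d_S$ dominates the Euclidean
metric, so equality would force $w=2$ and force the segment $[-1,2]$ to have
length $3$, whereas its length is $5$. By compactness, there are $c>0$ and an
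arc of unit vectors $\xi$ such that $d_S(v,w)\geq\langle w-v,\xi\rangle+c$ for
all these $w$. A curve from $v$ to $v+t\xi$, $t\geq3$, passes through such a
point $w$. Hence $d_S(v,v+t\xi)\geq t+c$. Areas in $S_\infty$ exceed Euclidean
areas by at most $\pi$, so the $r$-ball about $v$ has area at most
$\pi r^2-c'r$ for some $c'>0$ and all large $r$. We can therefore fix
$R,\eta>0$ and then $n$ such that
\begin{equation}\label{eq:block}
 \HH^2(B_{R+\eta}(v))\leq\pi R^2-\eta
 \qquad\text{for each base vertex $v$ of }S_n.
\end{equation}
Also fix $0<\sigma<1$ such that the closed $\sigma$-balls about the base
vertices are conical and disjoint, and $T>26$ with
$\frac\vartheta2(T-26)^2>\pi T^2$. Let $\lambda>0$ be sufficiently small in
terms of all these constants.

\emph{The iteration.}
We define increasing length metrics $d_j$ on the set $X_0$, starting from the
cone metric $d_0$. Let $Z_j$ be the set of the $n^j$ points of total angle
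$\vartheta$ for $d_j$. To obtain $d_{j+1}$, perform the above operation,
scaled by $\lambda^j$, at each $p\in Z_j$. We call the new base vertices the
children of $p$. Let $K_p\subset U_p$ be the closed $d_j$-balls about $p$ of
radii $2\lambda^j$ and $\sigma\lambda^{j-1}$. By induction, the balls $U_p$,
$p\in Z_j$, are conical for $d_j$ and disjoint, and $U_v\subset K_p$ for each
child $v$ of $p$. Thus the construction is well defined, and all later changes
in $U_p$ take place in $K_p$.

In passing from $d_i$ to $d_{i+1}$, we may replace the part of a curve between
its first and last visit to a polygon by a path through the tip, of length at
most $6\lambda^i$. At that stage there are $n^i$ polygons, of which $n^{i-j}$
lie in $U_p$ for a given $p\in Z_j$, $j\leq i$. As $n\lambda\leq1/2$, the
limit $d=\lim d_j$ satisfies
\begin{equation}\label{eq:limit}
 d_j\leq d\leq d_j+12(n\lambda)^j,\qquad
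 d(p,z)\leq d_j(p,z)+12\lambda^j\quad(p\in Z_j,\ z\in U_p).
\end{equation}
So $X=(X_0,d)$ is a complete length space homeomorphic to the plane.

The nonempty compact set $Z=\bigcap_j\bigcup_{p\in Z_j}K_p$ is covered by
$n^j$ sets of diameter at most $28\lambda^j$. Hence $\HH^2(Z)=0$. Near a point
outside $Z$ the metrics $d_j$ stabilize, and $X$ is locally a cone of angle
$\pi$ or $2\pi$. In particular, $X$ is locally Euclidean outside an
$\HH^2$-null set. On the preimage of a null set, the approximate metric
differential of a Sobolev disc is almost everywhere degenerate, by the area
formula. Degenerate seminorms on $\R^2$ are Euclidean, so $X$ has property
(ET).

\emph{The areas of balls.}
Put $r_j=R\lambda^j$. If $x\notin Z$, then $\HH^2(B_r(x))\leq\pi r^2$ for all
small $r$. Let $x\in Z$, and choose $p\in Z_j$ and a child $v$ of $p$ with
$x\in K_v$. The ball $B_{r_j}(x)$ is contained in the $d_{j+1}$-ball of radius
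$(R+\eta)\lambda^j$ about $v$. This ball lies in $U_p$ and is a scaled copy of
the one in \eqref{eq:block}. The later steps increase its area by at most
$C\sum_{i\geq1}n^i\lambda^{2(j+i)}\leq\eta\lambda^{2j}$. Thus
$\HH^2(B_{r_j}(x))\leq\pi r_j^2$.

On the other hand, \eqref{eq:limit} gives $d(x,p)\leq14\lambda^j$ and shows
that $B_{T\lambda^j}(x)$ contains the conical $d_j$-ball of radius
$(T-26)\lambda^j$ about $p$. Since $d\geq d_j$,
\[
 \limsup_{r\to0}\frac{\HH^2(B_r(x))}{\pi r^2}
 \geq\frac{\vartheta(T-26)^2}{2\pi T^2}>1.
\]
This is incompatible with any lower curvature bound near $x$.
\end{proof}

\begin{remark}\label{rem:sharp}
We check for $\kappa=0$ that $o$ cannot be replaced by $O$ in
\eqref{eq:boundary} or in Theorem~\ref{thm:exceptional}. The space
$\CC\setminus\D$ with its length metric is flat in the interior and has
boundary balls of area $\frac\pi2r^2+O(r^3)$, but its geodesics branch. For
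$\alpha=0$, take a cone of angle greater than $2\pi$.

For $0<\alpha<2$, let $E\subset\CC$ be compact and Ahlfors $\alpha$-regular,
and put $W(z)=\int_E\log|z-\zeta|\dd\HH^\alpha(\zeta)$. The continuous metric
$e^{2W}|dz|^2$ is flat outside $E$. Mollifying $W$ gives complete
nonpositively curved planes in which small $r$-balls about points of $E$ have
total curvature $O(r^\alpha)$, uniformly. By the Gauss--Bonnet formula, these
balls have area at most $\pi r^2+O(r^{2+\alpha})$, and this bound passes to
the limit. If the limit were locally $\CBB(0)$, then
Proposition~\ref{prop:all} and \eqref{eq:curvature} would make $W$
superharmonic, which it is not.
\end{remark}

\end{document}
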